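\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Lin}{\mathcal L}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Non-uniform $\R$--covered foliations near every hyperbolic fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every fibration of a closed orientable hyperbolic $3$--manifold over the circle is a $C^0$ limit of $\R$--covered foliations which are not uniform. Their leaves are dense, and in the universal cover no leaf stays within bounded distance of another. Calegari, disproving a conjecture of Thurston, found non-uniform $\R$--covered foliations on specially built manifolds. Here the manifold and the fibration are arbitrary, and no cover is taken. If the monodromy has a homological eigenvalue off the unit circle, the foliations can be made smooth and the convergence $C^\infty$. It follows that every closed hyperbolic $3$--manifold has a finite cover carrying a smooth example.
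\end{abstract}

\maketitle

\section{Perturbations of a fibration}

\subsection{$\R$--covered and uniform foliations}

\begin{defn}
Let $\F$ be a foliation by surfaces of a closed $3$--manifold, and $\tilde\F$ its lift to the universal cover. We call $\F$ {\em $\R$--covered} if $\tilde\F$ is homeomorphic to the foliation of $\R^2\times\R$ by the planes $\R^2\times\{y\}$. We call it {\em uniform} if any two leaves of $\tilde\F$ are at finite Hausdorff distance.
\end{defn}

A fibration of a hyperbolic $3$--manifold over the circle has both properties, and Thurston conjectured in \cite{Th} that on closed hyperbolic manifolds they are equivalent. Calegari \cite{Ca99} gave counterexamples, which can be taken $C^0$ close to fibrations. He glues two uniform foliations with incommensurable periods and passes to a branched cover, so the manifold is an output of the construction.

Our aim is to prescribe both the manifold and the fibration. The main result, theorem~\ref{main}, says that {\em every} fibration of a closed orientable hyperbolic $3$--manifold is a $C^0$ limit of non-uniform $\R$--covered foliations. Theorem~\ref{smooth} is its smooth counterpart. Our foliations always have smooth leaves tangent to a continuous plane field, and $C^0$ convergence means uniform convergence of plane fields, as in \cite{Ca99}.

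The structure of $\R$--covered foliations is described in \cite{Ca00} and \cite{Fe}, but examples on a given manifold are hard to come by. Compact leaves of genus at least two can be removed by small perturbations \cite{BF,Ts}, with no control on the leaf space. Meigniez \cite{Me} used eigenvectors of the monodromy to build transversely affine foliations of mapping tori whose leaf spaces branch on one side (see \cite{Ca03}). Minimal, non-uniform, transversely affine examples appear in \cite{ADMV} for monodromies with orientable invariant foliations and quadratic stretch factor. Zung \cite{Zu} and Zhao \cite{Zh} control branching in Dehn fillings of mapping tori, again assuming orientable invariant foliations, and Zhao obtains $\R$--covered foliations in this way. We shall assume nothing about the invariant foliations.

The difficulty was pointed out in \cite[section 3.2]{Ca99}. After a pseudo-Anosov fibration is sheared, a leaf in the infinite cyclic cover may run off to infinity over a compact path in the fiber. We prevent this by inserting two thin slabs, which we call barriers. One stops escape upwards and the other stops escape downwards. The same slabs turn out to force non-uniformity.

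\subsection{Horizontal foliations}

Throughout, $S$ is a closed oriented surface of genus at least $2$, and $\phi$ is an orientation preserving diffeomorphism of $S$ which fixes a base point $*$ and is isotopic to a pseudo-Anosov map. We put
$$M=(S\times\R)/\langle\tau\rangle,\qquad \tau(p,z)=(\phi(p),z-1),$$
and call $z$ the {\em height}. By the Nielsen--Thurston classification, the foliation defined by any fibration of a closed orientable hyperbolic $3$--manifold is diffeomorphic to the foliation $dz=0$ of some such $M$.

Let $N=\pi_1(S,*)$, let $o\in\tilde S$ lie over $*$, and let $\tilde\phi$ be the lift fixing $o$, so that $\tilde\phi g=\phi_*(g)\tilde\phi$ for $g\in N$. The deck group $\pi_1(M)$ of $\tilde S\times\R$ is generated by $N$ and $t(p,z)=(\tilde\phi^{-1}(p),z+1)$.

\begin{defn}
A foliation of $S\times\R$ is {\em horizontal} if it has charts $(p,y)\mapsto(p,u(p,y))$, with plaques $y=\text{const}$, in which $u$ is strictly increasing in $y$ and smooth in $p$, and $u$ and its $p$--derivatives are jointly continuous. A {\em lift} of a path $\gamma$ in $S$ is a path in a leaf which projects to $\gamma$. A lift {\em crosses} $S\times[y_-,y_+]$ if it meets both $S\times\{y_-\}$ and $S\times\{y_+\}$.
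\end{defn}

We use three elementary facts about such foliations.

First, a compact leaf is an embedded connected finite cover of $S$. Its top sheet is a section, so it is the graph of a function on $S$.

Second, a lift is determined by its initial point, and it can be continued for as long as its height stays bounded.

Third, suppose every path can be lifted from every initial height. Then each leaf in $\tilde S\times\R$ covers $\tilde S$, so it is the graph of a function $u_y$ with $u_y(o)=y$. The map $(p,y)\mapsto(p,u_y(p))$ is a homeomorphism of $\tilde S\times\R$. If the foliation is also $\tau$--invariant, it therefore descends to an $\R$--covered foliation of $M$. The action on the leaf space $L=\R$ is
\begin{equation}\label{action}
t(y)=y+1,\qquad g(y)=u_y(g^{-1}o)\quad(g\in N).
\end{equation}

\subsection{Chains of closed forms}

Call two closed non-exact $1$--forms $\alpha,\alpha'$ on $S$ {\em adjacent} if $\alpha\wedge\alpha'=0$ and no form on the line segment between them is exact. Call them {\em equivalent} if they are joined by a finite chain of adjacent forms. The next lemma is our way of exploiting a spare handle to remove compact leaves; compare \cite{BF,Ts}.

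\begin{lem}\label{chains}
There is an equivalence class $\C$ which is invariant under $\phi^*$ and contains a representative of every nonzero element of $H^1(S;\R)$.
\end{lem}
\begin{proof}
For an embedded annulus $A$ with nonseparating core, an {\em $A$--form} is a closed non-exact form supported in the interior of $A$. The classes of $A$--forms are the nonzero multiples of the dual of the core. As the genus is at least $2$, there is a disjoint annulus $A'$ whose core is homologically independent of that of $A$. Every $A$--form is adjacent to every $A'$--form, so all $A$--forms lie in one equivalence class $\C(A)$.

Nested annuli give the same class. Hence $\C(A)$ depends only on the core and is unchanged by small perturbations of it, so it depends only on the isotopy class of the core. Disjoint annuli also give the same class. For independent cores we have just seen this, and for dependent cores we use cohomologous forms. The graph of nonseparating curves, with edges given by disjointness, is connected \cite[theorem 4.4]{FM}. So $\C=\C(A)$ does not depend on $A$, and it is invariant under all diffeomorphisms.

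Now let $\xi\ne0$. Cut $S$ along a separating curve into pieces $S_1,S_2$ of positive genus. A closed form is exact near this curve, so $\xi$ has a representative $\alpha_1+\alpha_2$ with $\alpha_i$ closed and supported in the interior of $S_i$. We may assume $\xi$ is nonzero on a loop in $S_1$. Then $\alpha_1+\alpha_2$ is adjacent to $\alpha_1$, which is adjacent to any $A$--form with $A\subset S_2$.
\end{proof}

\subsection{Barriers}

For a closed $1$--form $\alpha$ on $S$, let $\Lin(\alpha)$ be the horizontal foliation $dz=\alpha$. It has no compact leaf unless $\alpha$ is exact.

\begin{defn}
A horizontal foliation {\em stops $\phi$} on a compact interval $I$ if for every path $\gamma\colon[0,1]\to S$ there is an $n_0$ such that, for $n\ge n_0$, no lift of a subpath of $\phi^n\circ\gamma$ crosses $S\times I$.

A {\em barrier} for $\phi$ is a horizontal foliation which stops $\phi$ on some $I$, has no compact leaf, and for some $T$ agrees with $\Lin(\alpha^-)$ below height $-T$ and with $\Lin(\alpha^+)$ above height $T$. Here $\alpha^-$ and $\alpha^+$ are closed non-exact forms, the {\em lower} and {\em upper ends} of the barrier.
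\end{defn}

A crossing lift contains a crossing subpath which stays in $S\times I$. So the property of stopping $\phi$ on $I$ depends only on the foliation near $S\times I$.

The ends of a barrier can always be taken to lie in $\C$. Indeed, let $f$ be a smooth function on $S$. Let $\rho(z)$ vanish below a height greater than $\max I$, equal $1$ near $+\infty$, and satisfy $|\rho'|\max|f|<1$. The diffeomorphism $(p,z)\mapsto(p,z+\rho(z)f(p))$ takes the barrier to a barrier with upper end $\alpha^++df$. The lower end is treated likewise, and lemma~\ref{chains} applies.

\subsection{Building foliations from barriers}\label{building}

Suppose that $\B_1$ is a barrier for $\phi$ and $\B_2$ is a barrier for $\phi^{-1}$, with all four ends in $\C$ and a common constant $T$. Fix an irrational $\theta>0$ and a form $\beta\in\C$ which has both $1$ and $\theta$ among its periods. Put $z_1=1/3$ and $z_2=2/3$.

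We define closed forms $\alpha_z$ for $0\le z\le1$. Start at $\alpha_0=\beta$ and move along the segments of a chain to the lower end of $\B_1$. At $z_1$, jump to the upper end of $\B_1$. Follow a chain to the lower end of $\B_2$, jump at $z_2$ to its upper end, and follow a chain to $\alpha_1=\phi^*\beta$. We traverse each segment smoothly, pausing at its endpoints. For some $\delta\in(0,1/10)$, the family is then constant on each side of $0,z_1,z_2,1$ up to distance $\delta$. Extend it to all $z$ by
$$\alpha_{z+1}=\phi^*\alpha_z.$$
It is smooth apart from the jumps, and $\alpha_z=\beta$ for $|z|\le\delta$.

The form $\omega_\ep=dz-\ep\alpha_z$ is $\tau$--invariant. Adjacency gives $\alpha_z\wedge\partial_z\alpha_z=0$, so away from the jumps
$$\omega_\ep\wedge d\omega_\ep=\ep^2\,\alpha_z\wedge dz\wedge\partial_z\alpha_z=0.$$
For $0<\ep<\delta/(4T)$ we define a $\tau$--invariant horizontal foliation $\hat\F_\ep$. At heights farther than $\ep T$ from every jump it is $\ker\omega_\ep$. For $|z-z_i|<\delta$ it is the image of $\B_i$ under $(p,z)\mapsto(p,z_i+\ep z)$, and near the other jumps it is determined by $\tau$--invariance. The rescaling takes $\Lin(\alpha)$ to $\Lin(\ep\alpha)$, so these definitions agree where they overlap.

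Let $\F_\ep$ be the quotient foliation of $M$. The tangent planes of a barrier have bounded slope, so those of $\hat\F_\ep$ have slope $O(\ep)$ on $S\times[-1,2]$. Thus $\F_\ep$ converges to the fibration in the $C^0$ sense. In the next four lemmas $\ep$ is assumed sufficiently small.

\begin{lem}\label{covered}
$\F_\ep$ is $\R$--covered.
\end{lem}
\begin{proof}
By construction, $\hat\F_\ep$ stops $\phi$ on an interval $I_1\subset(0,1)$ and stops $\phi^{-1}$ on an interval $I_2\subset(0,1)$. The map $\tau^{n}$ takes lifts of $\gamma$ to lifts of $\phi^n\circ\gamma$ and lowers heights by $n$. So for each path $\gamma$ and all large $n$,
\begin{equation}\label{trap}
\text{no lift of a subpath of $\gamma$ crosses $S\times(I_1+n)$ or $S\times(I_2-n)$.}
\end{equation}
Any initial point lies between two such slabs. The lift from that point has bounded height, and so continues to the end of $\gamma$.
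\end{proof}

We may now use the action \eqref{action}. The line $\{*\}\times\R$ projects to a closed transversal meeting every leaf, so $\F_\ep$ is taut.

\begin{lem}\label{unbounded}
Every $N$--orbit in $L$ is unbounded above and below.
\end{lem}
\begin{proof}
Otherwise $N$ fixes a point of $L$, and some leaf of $\hat\F_\ep$ is the graph of a function $u\colon S\to\R$. Applying a power of $\tau$, we assume $z_0=u(*)\in[0,1]$. The bound on slopes gives $|u-z_0|=O(\ep)$.

If $z_0$ is within $\delta/2$ of $z_1$ or $z_2$, the graph lies in a rescaled barrier, which has no compact leaf. Otherwise it lies where $\hat\F_\ep=\ker\omega_\ep$, and
$$du=\ep\alpha_{u}=\ep\alpha_{z_0}+O(\ep^2),$$
uniformly in $z_0$. Integrating over a fixed homology basis gives $[\alpha_{z_0}]=O(\ep)$. But the classes $[\alpha_z]$ with $0\le z\le1$ lie on finitely many closed segments missing $0$, so this fails for small $\ep$.
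\end{proof}

\begin{lem}\label{dense}
Every $N$--orbit in $L$ is dense. In particular every leaf of $\F_\ep$ is dense.
\end{lem}
\begin{proof}
For $|z|\le\delta$ the foliation is $\Lin(\ep\beta)$. Hence there are $g_1,g_2\in N$ with $g_1(y)=y+\ep$ and $g_2(y)=y-\ep\theta$ for $|y|\le\delta/2$. On $J=[-\ep\theta,\ep)$, apply $g_1$ to the negative points and $g_2$ to the others. This is an irrational rotation of $J$, so an orbit which meets $J$ is dense in $J$.

By lemma~\ref{unbounded}, each function $u_y$ vanishes somewhere. Such a zero is within distance $\mathrm{diam}(S)$ of a point $g^{-1}o$, and then $g(y)=O(\ep)$. A power of $g_1$ moves $g(y)$ into $J$. So every orbit meets $J$, and every orbit closure contains $J$. An orbit closure is invariant, so it contains every orbit.
\end{proof}

\begin{lem}\label{diverge}
No leaf of $\tilde\F_\ep$ lies in a bounded neighborhood of another leaf.
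\end{lem}
\begin{proof}
Use lemma~\ref{unbounded} to choose $g\in N$ with $g(0)\ge3$. By \eqref{action}, $g(y)$ is the final height of the lift of a fixed loop from height $y$. For large $y$ this lift does not cross $S\times(I_1+\lceil y\rceil)$, by \eqref{trap}, so $g(y)<y+2$. Thus $h=t^{-3}g$ satisfies $h(0)\ge0$, and $h(y)<y$ for large $y$. It therefore has a largest fixed point $y_*$, and $h^{-k}(y)\to\infty$ for all $y>y_*$.

Let $y\ne y'$. By lemma~\ref{dense}, some element of $N$ moves $y$ and $y'$ to opposite sides of $y_*$. Following it by the elements $h^{-k}$, we find
\begin{equation}\label{stretch}
\sup_{e\in\pi_1(M)}|e(y)-e(y')|=\infty.
\end{equation}

Suppose the leaf $y$ lay in the $r$--neighborhood of the leaf $y'$. Given $e$, compose it with a power of $t$ so that $e(y)\in[0,1]$. This does not change $e(y)-e(y')$. The leaf $e(y')$ then meets the closed $r$--neighborhood of $\{o\}\times[0,1]$. This set is compact, so its image in $L$ is bounded, contradicting \eqref{stretch}.
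\end{proof}

Together these lemmas give the following.

\begin{thm}\label{criterion}
Suppose $\phi$ and $\phi^{-1}$ have barriers. For all small $\ep>0$ the foliation $\F_\ep$ is taut and $\R$--covered, its leaves are dense, and no leaf of $\tilde\F_\ep$ lies in a bounded neighborhood of another. As $\ep\to0$, it converges in the $C^0$ sense to the fibration.
\end{thm}

\section{Existence of barriers}

\subsection{Smooth examples}

The simplest barriers come from cohomology. The estimate below is the familiar one behind the eigen-cocycles of a pseudo-Anosov map; see for example \cite{Bo}.

\begin{lem}\label{linear}
If $\phi^*$ has an eigenvalue $\mu$ on $H^1(S;\mathbb C)$ with $|\mu|<1$, then $\Lin(\alpha)$ is a barrier for $\phi$ for some $\alpha\in\C$.
\end{lem}
\begin{proof}
Let the closed complex form $\zeta$ represent an eigenvector. After multiplying by a scalar and adding an exact form, we may assume $\alpha=\mathrm{Re}\,\zeta\in\C$. Write $\phi^*\zeta=\mu\zeta+df$. Then
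$$(\phi^n)^*\zeta=\mu^n\zeta+d\Big(\sum_{j=0}^{n-1}\mu^{n-1-j}f\circ\phi^j\Big).$$
So the integral of $\alpha$ over any subpath of $\phi^n\circ\gamma$ has absolute value at most
$$C_\gamma|\mu|^n+\frac{2\max|f|}{1-|\mu|},$$
where $C_\gamma$ does not depend on $n$. This integral is the change in height along a lift. Hence $\Lin(\alpha)$ stops $\phi$ on any interval longer than the second term.
\end{proof}

Since $\phi^*$ has determinant $1$, it has eigenvalues on both sides of the unit circle as soon as it has one off the circle. In that case we can take both barriers in section~\ref{building} to be of the form $\Lin(\alpha)$. The family $\alpha_z$ then has no jumps, and it defines a smooth $1$--form $\eta$ on $M$. This proves our first existence theorem.

\begin{thm}\label{smooth}
Let $M$ be a closed orientable hyperbolic $3$--manifold fibering over the circle, whose monodromy has an eigenvalue off the unit circle on the first homology of the fiber. There is a smooth $1$--form $\eta$ on $M$ such that, for all small $\ep>0$, the form $dz-\ep\eta$ defines a smooth $\R$--covered foliation which has dense leaves and is not uniform. In particular, the fibration is a $C^\infty$ limit of such foliations.
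\end{thm}

Agol \cite{Ag} proved that every closed hyperbolic $3$--manifold has a finite cover which fibers over the circle. Liu \cite{Liu} proved that every pseudo-Anosov map of a closed orientable surface lifts to a map of some finite cover whose spectral radius on first homology exceeds $1$. The mapping torus of the lift finitely covers the original mapping torus, so we obtain:

\begin{cor}
Every closed hyperbolic $3$--manifold has a finite cover which carries a smooth non-uniform $\R$--covered foliation.
\end{cor}

\begin{rmk}\label{nolinear}
The eigenvalue in lemma~\ref{linear} is needed. Suppose $\Lin(\alpha)$ stops $\phi$. Applying the definition to the powers of a loop shows that $(\phi^n)^*[\alpha]\to0$. So if all eigenvalues lie on the unit circle, for instance if $\phi$ is in the Torelli group, a barrier must be of a different kind.
\end{rmk}

\subsection{A contracted length function}

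We now drop all hypotheses on homology. In place of a contracted cohomology class we use a contracted length function on $N$. Let $\lambda>1$ be the stretch factor of $\phi$, and write $|v|$ for the length of a reduced word in a free group.

\begin{lem}\label{length}
There is a homomorphism $\pi$ from $N$ to a finitely generated free group $F$ such that
$$\ell(g)=\limsup_{n\to\infty}\lambda^{-n}\,|\pi\phi_*^{-n}(g)|$$
is finite for each $g\in N$ and is unbounded on $N$.
\end{lem}
\begin{proof}
Let $f$ be the pseudo-Anosov map isotopic to $\phi^{-1}$, and $\tilde f$ its lift inducing $\phi_*^{-1}$. It is $\lambda$--Lipschitz for the singular Euclidean metric on $\tilde S$. So the distances from $o$ to $\tilde f^n(o)$ and from $\tilde f^n(o)$ to $\tilde f^n(go)=\phi_*^{-n}(g)\tilde f^n(o)$ are $O(\lambda^n)$. It follows that $\phi_*^{-n}(g)$ moves $o$ a distance $O(\lambda^n)$, and therefore has word length $O(\lambda^n)$. Thus $\ell$ is finite for any $\pi$.

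To choose $\pi$ we use two facts from \cite[expos\'es 6 and 12]{FLP}. The mapping class group acts minimally on the space of projective measured foliations. Also, for an essential simple closed curve $c$, the weighted curves $\lambda^{-n}f^n(c)$ converge, in the sense of intersection numbers, to a nonzero measured foliation $\nu$.

Say that a measured foliation or curve is {\em balanced} for a pants decomposition $P$ if, for each pair of pants, its intersection numbers with the three boundary components satisfy the strict triangle inequalities. These numbers are then positive. The condition is open and invariant under scaling, and it holds for a multicurve having intersection number $2$ with each curve of $P$. By minimality, we may move $P$ by a mapping class so that $\nu$ is balanced. Then for large $n$ the curve $f^n(c)$ is balanced and has intersection number at least $\kappa\lambda^n$ with $P$, for a fixed $\kappa>0$.

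Put $f^n(c)$ in minimal position with $P$. No arc of it in a pair of pants returns to the boundary component where it began. For such an arc would separate the other two components, forcing every arc which leaves them to end on the first, and this violates the triangle inequality.

Collapse $S$ onto the graph dual to $P$, and let $\pi\colon N\to F$ be the induced map of fundamental groups. The image of $f^n(c)$ is a loop without backtracking, of length at least $\kappa\lambda^n$. If $g\in N$ represents $c$, the cyclically reduced length of $\pi\phi_*^{-n}(g)$ is therefore at least $\kappa'\lambda^n$ for a fixed $\kappa'>0$. Hence $\ell(g^k)\ge k\kappa'$ for all $k\ge1$.
\end{proof}

Directly from the definition we have
\begin{equation}\label{ell}
\ell(g^{-1})=\ell(g),\qquad \ell(gh)\le\ell(g)+\ell(h),\qquad \ell(\phi_*g)=\lambda^{-1}\ell(g).
\end{equation}

\subsection{Actions on the line}

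All actions on $\R$ will be by increasing homeomorphisms. We need one in which a given $\ell$--ball, although infinite, cannot carry one chosen point past another. The tools are standard in the theory of orderable groups (see \cite{DNR}). They are the action of a free group along a given word, compactness of the space of preorders, and dynamical realization.

\begin{lem}\label{order}
For each $R>0$ there are an action $\sigma$ of $N$ on $\R$ without global fixed points and points $y_-<y_+$ such that $\sigma(g)(y_-)<y_+$ whenever $\ell(g)\le R$.
\end{lem}
\begin{proof}
Given a reduced word $v=s_m\cdots s_1$ in $F$, we first find an action of $F$ in which each basis element moves every point by at most $1$, and $v(0)=m$. Require $s_i(i-1)=i$. For a basis element $x$, this puts $(i-1,i)$ on the graph of $x$ when $s_i=x$, and $(i,i-1)$ when $s_i=x^{-1}$. Both coordinates of these points increase strictly with $i$. This is clear for indices differing by at least $2$, and for consecutive indices it holds because $v$ is reduced. Interpolate linearly, and extend by translations at the two ends. Basis elements which do not occur in $v$ act trivially.

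Now choose $w\in N$ with $\ell(w)>R$, and a sequence $n_j$ realizing the limit superior in $\ell(w)$. Take the action of $F$ just constructed for $v_j=\pi\phi_*^{-n_j}(w)$, and pull it back by $\pi\phi_*^{-n_j}$ to an action $\sigma_j$ of $N$. If $\ell(g)\le R$, then for all large $j$
$$\sigma_j(g)(0)\le|\pi\phi_*^{-n_j}(g)|<|v_j|=\sigma_j(w)(0).$$

Pass to a subsequence along which the sign of $\sigma_j(g)(0)-\sigma_j(h)(0)$ is eventually constant for each pair $g,h$. These signs define a left-invariant total preorder on $N$, in which $g\prec w$ whenever $\ell(g)\le R$. Let $Y$ be the associated totally ordered set. Since $1\prec w$, we have $gw^{-1}\prec g\prec gw$ for all $g$, so $Y$ has no least or greatest element.

The lexicographic product $Y\times\mathbb Q$ is order isomorphic to $\mathbb Q$. The action of $N$ on its first factor therefore extends to an action $\sigma$ on the completion $\R$. Put $y_-=([1],0)$ and $y_+=([w],0)$. These points have the stated property. The orbit of $y_-$ is unbounded in both directions, so there is no global fixed point.
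\end{proof}

We know nothing about this action near infinity, whereas a barrier must have linear ends. The next lemma repairs this. It uses the method of Alonso, Brum and Rivas \cite{ABR} for solving the surface relation in one handle, and we give a direct proof of the version we need.

\begin{lem}\label{ends}
Let $\sigma$ be an action of $N$ on $\R$ without global fixed points, let $E\subset N$ be finite, and let $K\subset\R$ be compact. There is an action $\sigma'$ without global fixed points such that
\begin{enumerate}
\item $\sigma'(g)=\sigma(g)$ on $K$ for all $g\in E$;
\item there are nonzero homomorphisms $\xi_\pm\colon N\to\Z$ such that each $\sigma'(g)$ agrees near $\pm\infty$ with translation by $\xi_\pm(g)$.
\end{enumerate}
\end{lem}
\begin{proof}
Identify standard generators $A_i,B_i$ of $N$ with their images under $\sigma$. Given $x_0$, we will alter them on $(x_0,\infty)$ only, so that near $+\infty$ one is the unit translation and the others are the identity. We will keep the relation $\prod[A_i,B_i]=1$ and create no global fixed point. Doing this with $x_0$ large, and then doing the same at $-\infty$, proves the lemma.

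Fix $x>x_0$ and a pair $A_i,B_i$ which do not both fix $x$. Among $A_i^{\pm1},B_i^{\pm1}$ let $s$ maximize $s(x)$, so that $s(x)>x$. Name the pair $a,b$ in such a way that $s=a^e$ with $e=\pm1$. The surface relation can be written
$$bab^{-1}=qa,$$
where $q$ is a product of commutators of the other generators. Now $s>\id$ on $[x,s(x)]$, and $s(x)\ge b^{\pm1}(x)$. Putting $m=\max(x,b(x))$, we see that $a-\id$ has sign $e$ on $[x,m]$, and that $qa-\id$ has sign $e$ on
$$b\big([x,\max(x,b^{-1}(x))]\big)=[b(x),m].$$

Alter the generators other than $a,b$ so that near $+\infty$ one of them, say $c$, is the unit translation and the rest are the identity. Do this so far to the right that they are unchanged on $(-\infty,x]$, and that the new value $q'$ of $q$ agrees with $q$ on $(-\infty,a(m)]$. Choose $X$ greater than $m$, $a(m)$ and $ba(x)$, and so large that on $[X,\infty)$ we have $q'=\id$ and $c$ is a translation. The new generators $a',b'$ will be the identity on $[X,\infty)$. It remains to solve $b'a'=q'a'b'$ on $(-\infty,X)$.

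Let $\psi=\max(\id,q'^{-1})$ if $e=1$, and $\psi=\min(\id,q'^{-1})$ if $e=-1$. This is a homeomorphism of $(-\infty,X)$, and $a(m)-\psi(m)$ has sign $e$. Let $r$ be the affine map which fixes $X$ and takes $\psi(m)$ to $a(m)$. Put $a'=a$ on $(-\infty,m]$ and $a'=r\psi$ on $[m,X)$. Then $a'-\id$ has sign $e$ on $[x,X)$, and $q'a'-\id$ has sign $e$ on $[b(x),X)$.

Let $J$ be the closed interval between $x$ and $a(x)=a'(x)$. The endpoints of $b(J)$ are $b(x)$ and $ba(x)=q'a'b(x)$. So for $n\ge0$ the intervals $a'^{\,en}(J)$ tile $[\min J,X)$, and the intervals $(q'a')^{en}(b(J))$ tile $[\min b(J),X)$. Define a homeomorphism $b'$ of $(-\infty,X)$ by
$$b'=b\ \text{ on }(-\infty,\max J],\qquad b'=(q'a')^{en}\,b\,a'^{\,-en}\ \text{ on }a'^{\,en}(J).$$
The equation $b'a'=q'a'b'$ holds on $[x,X)$ by construction. It holds on $(-\infty,x]$ because there each map is evaluated at a point where it has not been changed.

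Finally, no generator has changed on $(-\infty,x]$, the map $a'$ moves every point of $[x,X)$, and $c$ moves every point of $[X,\infty)$. So there is no global fixed point.
\end{proof}

\subsection{The general case}

Choose a smooth function $\chi\ge0$ on $\tilde S$ with compact support $D$, such that $\sum_{g\in N}\chi(g^{-1}p)=1$ for all $p$. For an action $\sigma$ of $N$ on $\R$, put
\begin{equation}\label{average}
v_y(p)=\sum_{g\in N}\chi(g^{-1}p)\,\sigma(g^{-1})(y).
\end{equation}
For each $p$ the map $y\mapsto v_y(p)$ is an increasing homeomorphism of $\R$, and $v_{\sigma(h)(y)}(hp)=v_y(p)$ for $h\in N$. The graphs of the $v_y$ therefore descend to a horizontal foliation $\B(\sigma)$ of $S\times\R$. Its compact leaves correspond to the global fixed points of $\sigma$. On $D$, the function $v_y$ depends only on the values $\sigma(g)(y)$ for $g$ in the finite symmetric set $E=\{g: gD\cap D\ne\emptyset\}$.

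\begin{lem}\label{general}
There is a barrier for $\phi$.
\end{lem}
\begin{proof}
For $p,q\in\tilde S$ let
$$d(p,q)=\max\{\ell(g^{-1}h): p\in gD,\ q\in hD\}.$$
This is bounded on compact sets. Let $C$ be the maximum of $\ell(e)$ over the finitely many $e\in N$ for which $eD$ meets $\tilde\phi(D)$. If $p\in gD$ and $\tilde\phi(p)\in g'D$, then $g'=\phi_*(g)e$ for such an $e$. So \eqref{ell} gives
$$d(\tilde\phi(p),\tilde\phi(q))\le\lambda^{-1}d(p,q)+2C.$$
Put $R=1+2C\lambda/(\lambda-1)$. For any path $\tilde\gamma$ in $\tilde S$ and all large $n$, any two points $p,q$ of $\tilde\phi^n\circ\tilde\gamma$ then satisfy $d(p,q)\le R$.

Take $\sigma,y_-,y_+$ from lemma~\ref{order} for this $R$. Suppose $v_y(p)\le y_-$ and $v_y(q)\ge y_+$. As \eqref{average} is a convex combination, there are $g,h\in N$ with
$$p\in gD,\quad q\in hD,\quad \sigma(g^{-1})(y)\le y_-,\quad \sigma(h^{-1})(y)\ge y_+.$$
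Then $\sigma(h^{-1}g)(y_-)\ge y_+$, so $d(p,q)\ge\ell(h^{-1}g)>R$. This shows that $\B(\sigma)$ stops $\phi$ on $[y_-,y_+]$.

Let $K$ be the compact set of all $y$ for which $v_y(D)$ meets $[y_--1,y_++1]$, and take $\sigma'$ from lemma~\ref{ends} for $E$ and $K$. Then $\B(\sigma')$ agrees with $\B(\sigma)$ near $S\times[y_-,y_+]$, so it also stops $\phi$. It has no compact leaf. For $y$ near $\pm\infty$, its leaves over $D$ are the graphs of $y+f_\pm$, where
$$f_\pm(p)=-\sum_{g\in N}\chi(g^{-1}p)\,\xi_\pm(g).$$
Since $f_\pm(hp)=f_\pm(p)-\xi_\pm(h)$, the forms $df_\pm$ descend to closed non-exact forms on $S$. Hence $\B(\sigma')$ is a barrier with these ends.
\end{proof}

The lemma applies equally to $\phi^{-1}$. Combining it with theorem~\ref{criterion}, we reach our main result.

\begin{thm}\label{main}
Let $M$ be a closed orientable hyperbolic $3$--manifold. Every fibration of $M$ over the circle is a $C^0$ limit of co-orientable taut foliations of $M$ which are $\R$--covered and not uniform. They can be chosen so that every leaf is dense, and so that in the universal cover no leaf lies in a bounded neighborhood of any other.
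\end{thm}

\begin{rmk}
The theorem includes manifolds with $b_1(M)=1$, where the fibration is not a limit of foliations defined by closed forms with dense periods. On the other hand, a nonsingular closed $1$--form can be approximated by ones with rational periods. So the theorem also holds with the fibration replaced by any foliation defined by such a form.
\end{rmk}

\section{Abundance and regularity}

\subsection{The number of examples}

The parameter $\theta$ of section~\ref{building} leaves a trace in the topology of $\F_\ep$. Consider any co-oriented $\R$--covered foliation, two elements $g,h$ of the fundamental group, and a point $y$ of the leaf space. Starting at $y$, iterate the map which applies $g$ to points below $y$ and $h$ to all other points. Record the limiting frequency with which $g$ is used, if it exists.

Let $\Theta$ be the set of numbers which occur as this frequency for some pair $g,h$ and all $y$ in some nonempty open interval. It is a topological invariant of the co-oriented foliation. It is countable, since there are countably many pairs, and for a fixed pair different frequencies need disjoint intervals.

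For $\F_\ep$, take the elements $g_1,g_2$ from lemma~\ref{dense} and any $y$ near $0$. The iterates stay bounded and take steps $\ep$ and $-\ep\theta$, so $\theta/(1+\theta)\in\Theta$. As $\theta$ is an arbitrary positive irrational, we conclude:

\begin{thm}
Every $C^0$ neighborhood of a fibration of a closed orientable hyperbolic $3$--manifold contains uncountably many pairwise non-homeomorphic foliations as in theorem~\ref{main}. Under the hypothesis of theorem~\ref{smooth}, the same holds for smooth foliations and $C^\infty$ neighborhoods.
\end{thm}

\subsection{Transverse smoothness}

One question is left open. When all homological eigenvalues of the monodromy lie on the unit circle, our foliations are smooth outside two thin slabs, but inside those slabs we only know that the holonomy is continuous. The limit taken in lemma~\ref{order} gives no control on derivatives, and remark~\ref{nolinear} rules out linear barriers. We do not know whether such a fibration is always a limit of {\em smooth} non-uniform $\R$--covered foliations without passing to a finite cover. By the construction of section~\ref{building}, smooth barriers for $\phi$ and $\phi^{-1}$ would give this in the $C^0$ topology.

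\end{document}
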